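\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{SubLem*}{Subspace Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{define*}{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Orders of automorphism group schemes]{Orders of automorphism group schemes of endomorphisms of projective space}
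\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an endomorphism of $\PP^N$ of degree $d \geq 2$ over a field of characteristic $p \geq 0$. Its automorphism group scheme is known to be finite. We give an explicit integer, depending on $N$, $d$ and $p$, that is divisible by the order of this group scheme. The integer is the smallest possible if $p \nmid d$, if $d$ is a power of $p$, or if $N \leq 2$, and its prime-to-$p$ part is always the smallest possible.

When $d$ is a power of $p$, the largest order is $\#\PGL_{N+1}(\FF_d)$. Only the Frobenius map attains it, and we also determine the second largest order. For all other $d$, the order is bounded by a polynomial in $d$ whose degree is linear in $N$ rather than quadratic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p \geq 0$ with algebraic closure $\bar k$, and let $\phi: \PP^N_k \to \PP^N_k$ be a morphism given by forms of degree $d$. Throughout, $N \geq 1$ and $d \geq 2$. The changes of coordinates that preserve $\phi$ govern its twists and its fields of definition. They form a group scheme, introduced for $N = 1$ by Faber, Manes and Viray \cite{FMV}.

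\begin{define*}
The \textbf{automorphism scheme} $\Aut_\phi \subset \PGL_{N+1}$ represents the functor
\[
S \mapsto \{ f \in \PGL_{N+1}(S) : f \circ \phi \circ f^{-1} = \phi \}.
\]
The \textbf{order} $|H|$ of a finite group scheme $H$ over $k$ is the dimension of its coordinate ring. It is a multiple of $\#H(\bar k)$.
\end{define*}

The main theorem of \cite{FMV} says that $\Aut_\phi$ is finite when $N = 1$, even over a noetherian base ring. De Faria and Hutz \cite{dFH} extended this to all $N$; finiteness of the group of points had been proved in \cite{PST}. Two questions remain:
\begin{enumerate}
\item what is the least common multiple of the orders $|\Aut_\phi|$, for given $N$, $d$ and $p$?
\item how large can $|\Aut_\phi|$ be?
\end{enumerate}

The earlier bounds concern only the group of points. For $N = 1$, the order of each element divides $d$ or $d \pm 1$ \cite{FMV}. Levy \cite{Levy} showed that $\#\Aut_\phi(\bar k)$ is bounded in terms of $N$ and $d$. De Faria and Hutz obtained the bound $6d^6$ for $N = 2$ in characteristic zero, and asked for an optimal one. In characteristic $p$, Cai, Hutz, Mayer and Weinreich \cite{CHMW} showed that a Frobenius map $z^q$ realizes $\PGL_2(\FF_q)$ in the least possible degree, and that $z + z^2$ has the nonreduced automorphism scheme $\alpha_2$ when $p = 2$. Question (1) is modeled on Minkowski's theorem for finite subgroups of $\GL_n(\QQ)$; see \cite{Serre}. For smooth hypersurfaces, Gorinov \cite{Gorinov} and Gorinov and Konovalov \cite{GK} proved divisibility bounds by cohomological methods, which do not see the $p$-part of the order.

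Our starting point is the following statement, proved in \S\ref{Sec: Subspace}.

\begin{SubLem*}
Suppose that $k$ is algebraically closed, and let $F: k^n \to k^n$ be given by forms of degree $d$ with no nontrivial common zero. Let $W$ be a subspace of dimension $i$ with $F(W) \subset W$. Then the subgroup scheme of $\GL_n$ that commutes with $F$ and fixes $W$ pointwise has order dividing $\prod_{j=i}^{n-1} (d^n - d^j)$.
\end{SubLem*}

Write $q$ for the largest power of $p$ dividing $d$, with $q = 1$ if $p = 0$. Put
\[
\Pi = \prod_{i=2}^{N+1} (d^i - 1), \qquad
\Lambda = \begin{cases}
d^{N(N+1)/2}\, \Pi & \text{if } d = q, \\
q^{N-1} d^N\, \Pi & \text{if } d \neq q.
\end{cases}
\]
In the first case, $\Lambda = \#\PGL_{N+1}(\FF_q)$.

\begin{thm}\label{Thm: Divisibility}
Let $\phi$ be an endomorphism of $\PP^N_k$ of degree $d$.
\begin{enumerate}
\item The order $|\Aut_\phi|$ divides both $d^{N(N+1)/2}\,\Pi$ and $q^{2N+1}\Lambda$.
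\item The number $\#\Aut_\phi(\bar k)$ divides $\Lambda$.
\item As $\phi$ varies, the least common multiple of the orders $|\Aut_\phi|$ is divisible by $\Lambda$. It equals $\Lambda$ if $q = 1$, if $q = d$, or if $N \leq 2$.
\end{enumerate}
\end{thm}

In the setting of \cite{FMV}, the answer to question (1) is therefore $d^3 - d$ in every characteristic. In characteristic zero it is $d^N \Pi$ in every dimension. The answer to question (2) depends strongly on whether $d$ is a power of $p$.

\begin{thm}\label{Thm: Size}
Let $\phi$ be an endomorphism of $\PP^N_k$ of degree $d$.
\begin{enumerate}
\item Suppose that $d = q$. If $\phi$ is conjugate over $\bar k$ to $(x_0^q : \cdots : x_N^q)$, then $|\Aut_\phi| = \#\PGL_{N+1}(\FF_q)$. Otherwise
\[
|\Aut_\phi| \leq q^N \cdot \#\GL_N(\FF_q),
\]
and equality holds for some separable $\phi$.
\item Suppose that $d \neq q$. Then $|\Aut_\phi| \leq C_N\, d^{9N}$, where $C_N$ depends only on $N$.
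\end{enumerate}
\end{thm}

\begin{remark}
The Frobenius map has about $d^{N^2 + 2N}$ automorphisms, so part (2) fails for large $N$ without its hypothesis. The exponent $9N$ has the correct order of growth: it cannot be replaced by a number less than $2N$ (Example~\ref{Ex: Polynomial}). We do not determine the best exponent.
\end{remark}

\begin{remark}
One case of question (1) is left open. If $1 < q < d$ and $N \geq 3$, we show that the $p$-part of the least common multiple lies between $q^{2N-1}$ and $q^{4N}$. Only a nonreduced automorphism scheme could push it above $q^{2N-1}$.
\end{remark}

Theorem~\ref{Thm: Divisibility} also identifies the characteristics in which nonreduced schemes occur.

\begin{cor}\label{Cor: Rings}
Let $\phi$ be an endomorphism of $\PP^N_R$ of degree $d$, where $R$ is a noetherian ring. Every fiber of $\Aut_\phi \to \Spec R$ has order dividing $d^{N(N+1)/2}\,\Pi$, and this morphism is unramified wherever $d\,\Pi$ is invertible. Conversely, for each prime $p$ dividing $d\,\Pi$, some endomorphism of $\PP^N_{\FF_p}$ of degree $d$ has a nonreduced automorphism scheme.
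\end{cor}

The Subspace Lemma is sharp at the primes that do not divide $d$. In \S\ref{Sec: Divisibility} we treat the other primes. There we write the reciprocal of the order of a Sylow subgroup as an intersection number, and bound its denominator using valuations. Theorem~\ref{Thm: Size} is proved in \S\ref{Sec: Size}. Section~\ref{Sec: Examples} contains the examples that give the lower bounds, and the proof of Corollary~\ref{Cor: Rings}.

\section{Proof of the Subspace Lemma}\label{Sec: Subspace}

Orders are unchanged by field extension, and our examples are defined over the prime field. So we assume from now on that $k$ is algebraically closed. Put $n = N+1$ and $V = k^n$. Lift $\phi$ to a homogeneous map $F: V \to V$, and let $G \subset \GL(V)$ be the subgroup scheme commuting with $F$. There is an exact sequence
\begin{equation}\label{Eq: Lift}
1 \to \mu_{d-1} \to G \to \Aut_\phi \to 1.
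\end{equation}
Indeed, a point of $\Aut_\phi$ lifts locally to a matrix $g$ with $F \circ g = c \cdot g \circ F$ for a unit $c$, and $tg$ commutes with $F$ exactly when $t^{d-1}c = 1$. Thus $G$ is finite, of order $(d-1)|\Aut_\phi|$.

We call a subspace $W$ \textbf{$F$-stable} if $F(W) \subset W$, and we write $G_W$ for the subgroup scheme of $G$ that fixes $W$ pointwise. The fixed space $V^H$ of any subgroup scheme $H \subset G$ is $F$-stable.

\begin{lemma}\label{Lem: Orbits}
Let a finite group scheme $H$ act on a finite $k$-scheme $Z$. Then the length of $Z$ is a sum of indices $[H : H_v]$ of stabilizers of points $v \in Z(k)$, with repetitions allowed.
\end{lemma}

\begin{proof}
We may assume that $H(k)$ is transitive on $Z(k)$. The orbit $O = H/H_v$ is then a closed subscheme of $Z$ with nilpotent ideal $\mathcal{I}$. Each $\mathcal{I}^j/\mathcal{I}^{j+1}$ is an equivariant sheaf on $O$, so its pullback along the faithfully flat map $H \to O$ is free. It is therefore locally free of constant rank, and its length is a multiple of $[H : H_v]$.
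\end{proof}

We prove the Subspace Lemma by descending induction on $i = \dim W$. The case $i = n$ is trivial, so let $i < n$. The map $L = F - \mathrm{id}: V \to V$ is finite and flat of degree $d^n$, because its leading forms have no nontrivial common zero. For the same reason, $L|_W: W \to W$ is finite and flat of degree $d^i$. The derivative of $L$ at $0$ is $-\mathrm{id}$, so the points of $W$ at which $L$ is not \'etale form a proper closed subset of $W$. Choose $w \in W$ outside its image.

The scheme $L^{-1}(w)$ has length $d^n$. Those of its points that lie in $W$ are reduced, so there are $d^i$ of them. Removing them leaves a $G_W$-stable scheme $Z$ of length $d^n - d^i$ that is disjoint from $W$.

Fix a prime $\ell$. By Lemma~\ref{Lem: Orbits}, there is a point $v \in Z(k)$ whose stabilizer $H \subset G_W$ satisfies
\[
\ord_\ell\, [G_W : H] \leq \ord_\ell (d^n - d^i).
\]
The space $W' = V^H$ is $F$-stable and contains both $W$ and $v$. Hence $\dim W' > i$ and $H = G_{W'}$. By induction, $|H|$ divides $\prod_{j=i+1}^{n-1}(d^n - d^j)$. This gives the required bound on $\ord_\ell |G_W|$, and $\ell$ was arbitrary. \qed

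\medskip

Taking $W = 0$ and using \eqref{Eq: Lift}, we find that
\begin{equation}\label{Eq: General}
|\Aut_\phi| \quad \text{divides} \quad d^{N(N+1)/2}\,\Pi.
\end{equation}

\section{Proof of Theorem~\ref{Thm: Divisibility}}\label{Sec: Divisibility}

The main task is to improve \eqref{Eq: General} at the primes dividing $d$.

\begin{prop}\label{Prop: Sylow}
Let $\ell$ be a prime dividing $d$, and let $H \subset G$ be a subgroup scheme whose order $M$ is a power of $\ell$.
\begin{enumerate}
\item If $\ell \neq p$, then $M$ divides $d^N$.
\item If $\ell = p$ and $d \neq q$, then $M$ divides $q^{4N}$.
\item If $\ell = p$, $d \neq q$, and $H$ is reduced, then $M$ divides $q^{2N-1}$.
\end{enumerate}
\end{prop}

\subsection{Two Geometric Lemmas}

\begin{lemma}\label{Lem: Rigid}
The group scheme $\Aut_\phi$ acts freely on a dense open subset of $\PP^N$. Moreover, for any field extension $\kappa/k$, every $F$-stable subspace of $V_\kappa$ is defined over $k$.
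\end{lemma}

\begin{proof}
The stabilizers $\Gamma_x \subset \Aut_\phi$ are the fibers of a finite scheme over $\PP^N$, which is flat over a dense open set $U$. So $x \mapsto \Gamma_x$ is a morphism $\sigma$ from $U$ to a Grassmannian of quotients of the coordinate ring of $\Aut_\phi$. We have $\Gamma_x \subset \Gamma_{\phi(x)}$, with equality when both points lie in $U$. Hence $\sigma \circ \phi = \sigma$. No nonconstant rational function $h$ satisfies $h \circ \phi = h$, since $\deg(h \circ \phi) = d \deg h$. Thus $\sigma$ is constant. Its value acts trivially on $U$, so it is the trivial subgroup.

The $F$-stable subspaces of dimension $w \geq 1$ form a closed subscheme of a Grassmannian, and it suffices to show that this subscheme is finite. If it contains a curve, let $Y$ be the projectivized tautological bundle over the normalization of the curve. Both $Y$ and its image in $\PP^N$ have dimension $w$, so $\OO(1)^w > 0$ on $Y$. Now $F$ induces an endomorphism of $Y$ of degree $d^{w-1}$ that pulls $\OO(1)$ back to $\OO(d)$. The projection formula gives $d^w = d^{w-1}$, which is absurd.
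\end{proof}

The hypothesis $d \neq q$ enters only through the next lemma. Let $B(y,w)$ be the coefficient of $t^q$ in $F(ty + w)$. This map is $G$-equivariant and has bidegree $(q, d-q)$. Also $B(y,y) = \binom{d}{q} F(y)$, and $\binom{d}{q} = d/q \neq 0$ in $k$.

\begin{lemma}\label{Lem: Span}
Suppose that $d \neq q$. Let $W \subset W' \subset V$ be subspaces, and put $c = \dim W'/W$. Let $D \subset \PP(W')$ be an irreducible closed subvariety of dimension $r-1$, and let $y \in V_\kappa$ lie over its generic point. Then the vectors $B(y,w)$ with $w \in W_\kappa$ span a space of dimension at least $r - c$.
\end{lemma}

\begin{proof}
Suppose that the span has dimension $t < r - c$. Then $t < \dim W$, and $D \cap \PP(W)$ has a component $D'$ of dimension at least $r - 1 - c \geq t$. Let $\Sigma \subset \PP(W) \times \PP(W)$ be the zero locus of $B$.

For each $y' \in D'$, the span of $B(y', W)$ has dimension at most $t$, by semicontinuity. The fiber of $\Sigma$ over $y'$ is thus cut out in $\PP(W)$ by at most $t$ forms of positive degree $d - q$. It is nonempty, of dimension at least $\dim \PP(W) - t$. Hence $\dim \Sigma \geq \dim \PP(W)$. But a subvariety of $\PP^a \times \PP^a$ of dimension $a$ has positive intersection number with the diagonal. So $\Sigma$ meets the diagonal, contradicting the formula for $B(y,y)$.
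\end{proof}

\subsection{A Flag of Valuations}

Let $H$ be as in Proposition~\ref{Prop: Sylow}. Since $\ell \nmid d-1$, it embeds in $\Aut_\phi$. Let $X = \PP^N/H$, a normal projective variety, and put $K = k(\PP^N)$ and $K_0 = k(X)$. By Lemma~\ref{Lem: Rigid}, $\Spec K \to \Spec K_0$ is an $H$-torsor, so $[K : K_0] = M$. Let $\VV \subset V_K$ be the $K_0$-space of $H$-equivariant rational maps $\PP^N \dashrightarrow V$. By descent, $\dim_{K_0} \VV = n$, and the tautological line in $V_K$ is spanned by some $z \in \VV$.

All valuations will be trivial on $k$. Let $\nu$ be a valuation of $K$ with residue field $\kappa$. For nonzero $x \in V_K$, let $\nu(x)$ be the least value of a coordinate of $x$. Dividing by such a coordinate and reducing gives the \textbf{reduction} $\bar x \in V_\kappa \smallsetminus \{0\}$, which is defined up to a scalar. The \textbf{weight} of $x$ is the class of $\nu(x)$ in $\nu(K^\times)/\nu(K_0^\times)$. The vector $\bar z$ lies over the generic point of the center of $\nu$ on $\PP^N$. Homogeneity gives the following rule.

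\begin{itemize}
\item[$(*)$] Let $\Psi: V^a \to V$ be an $H$-equivariant polynomial map of multidegree $(e_1, \ldots, e_a)$, and let $x_1, \ldots, x_a \in \VV$ be nonzero. If $\Psi(\bar x_1, \ldots, \bar x_a) \neq 0$, then it is the reduction of $\Psi(x_1, \ldots, x_a) \in \VV$, and the latter has value $\sum e_j \nu(x_j)$.
\end{itemize}

For a linear form $\lambda$, the product $\prod_{h \in H(k)} (\lambda \circ h)^{|H^0|}$ is an $H$-invariant form of degree $M$. Choose finitely many such forms $S_j$ with no common zero on $\PP^N$. They generate a line bundle $\LL$ on $X$ that pulls back to $\OO(M)$, so
\begin{equation}\label{Eq: Volume}
(\LL/M)^N = 1/M.
\end{equation}
The functions $f_j = S_j(z)$ lie in $K_0$, and $M\nu(z) = \min_j \nu(f_j)$ for every $\nu$. In particular, the weight of $z$ is killed by $M$.

We now expand \eqref{Eq: Volume} as a sum over flags, in the spirit of Parshin's formula for intersection numbers \cite{Parshin}.

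\begin{lemma}\label{Lem: Flag}
There are valuations $\nu_N, \ldots, \nu_1$ of $K$, each refining the one before it, with the following properties. The center $D_r \subset \PP^N$ of $\nu_r$ has dimension $r - 1$. If $\omega_r$ is the weight of $z$ for $\nu_r$, then $M$ divides the product of the orders of $\omega_1, \ldots, \omega_N$.
\end{lemma}

\begin{proof}
Consider flags $X = Y_N, Y_{N-1}, \ldots, Y_0$ in which $Y_{r-1}$ is the normalization of a prime divisor on $Y_r$. Composing the divisorial valuations gives a valuation $\theta_r$ of $K_0$ with residue field $k(Y_{r-1})$. Write $\Gamma_r$ for its value group, and let $\theta_{N+1}$ be trivial. Put $\theta_r(z) = \frac{1}{M}\min_j \theta_r(f_j) \in \Gamma_r \otimes \QQ$, and let $Q_r$ be its order modulo $\Gamma_r$. Then $Q_{r+1} \mid Q_r \mid M$.

Fix $Y_N, \ldots, Y_r$ with $r \geq 1$, and choose $t \in K_0^\times$ with $\theta_{r+1}(t) = Q_{r+1}\theta_{r+1}(z)$. The least $\theta_{r+1}$-value of the functions $f_j / t^{M/Q_{r+1}}$ is zero. Their residues $g_j \in k(Y_r)$ are homogeneous coordinates for the morphism that the $S_j$ define on $Y_r$. So the class of $\LL/M$ on $Y_r$ is represented by $-\sum_E c_E E$, where $E$ runs over prime divisors and
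\[
c_E = \frac{1}{M} \min_j \ord_E(g_j) = \theta_r(z) - \frac{\theta_r(t)}{Q_{r+1}}.
\]
Here $\theta_r$ is the valuation obtained by continuing the flag with $E$, and $\ZZ$ is identified with the kernel of $\Gamma_r \to \Gamma_{r+1}$. It follows that $Q_r c_E \in \Gamma_r \cap \QQ = \ZZ$.

Applying this $N$ times to \eqref{Eq: Volume} expresses $1/M$ as a finite sum, over flags, of integer multiples of $1/(Q_1 \cdots Q_N)$. All the denominators are powers of $\ell$, so $M$ divides $Q_1 \cdots Q_N$ for at least one flag. Extend its $\theta_1$ to a valuation $\nu_1$ of $K$, and let $\nu_r$ be the coarsening that extends $\theta_r$. The centers have the stated dimensions because $\PP^N$ and the $Y_r$ are finite over $X$.
\end{proof}

Fix such valuations. For $i \geq 0$, let $r_i$ be the number of indices $r$ with $d^i\omega_r \neq 0$. Coarsening sends $\omega_r$ to $\omega_{r+1}$, so these indices are $1, \ldots, r_i$. We have $N \geq r_0 \geq r_1 \geq \cdots$, and $r_i = 0$ for large $i$. Each $\omega_r$ is killed by $d^a$, where $a$ is the number of $i$ with $r \leq r_i$. Lemma~\ref{Lem: Flag} therefore shows that
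\begin{equation}\label{Eq: Sum}
M \quad \text{divides} \quad d^{\,r_0 + r_1 + \cdots}.
\end{equation}
We may assume that $M > 1$. Let $s$ be the last index with $r_s > 0$.

\subsection{Proof of Proposition~\ref{Prop: Sylow}}

When $H$ is reduced we use the following notation. Let $I_r \subset H$ be the subgroup that fixes $D_r$ pointwise. As $D_r$ is irreducible, $I_r$ acts on the cone over $D_r$ by a character $\chi_r$. We have $I_{r+1} \subset I_r$, and $\chi_r$ extends $\chi_{r+1}$. For a general vector $v$ in this cone, the stabilizer of the line $kv$ is $I_r$. So in every large degree $e$ there is a form $u$ with
\begin{equation}\label{Eq: Interpolate}
u(v) = 1, \qquad u(hv) = 0 \quad \text{for } h \in H \smallsetminus I_r.
\end{equation}

\begin{proof}[Proof of \textup{(1)}]
Here $H$ is reduced. Suppose that $\chi_r^{d^i} = 1$, and take $e \equiv d^i \pmod M$. The invariant form $\tilde u = \sum_{h \in H} u \circ h$ satisfies $\tilde u(v) = \#I_r \neq 0$. Hence $\tilde u(z) \in K_0$ has value $e\,\nu_r(z)$, and so $d^i\omega_r = 0$.

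It follows that the character $\chi_{r_i}^{d^i}$ of $I_{r_i}$ is nontrivial for $0 \leq i \leq s$. Its eigenspace $T_i \subset V$ contains the cone over $\phi^i(D_{r_i})$, so $\dim T_i \geq r_i$. Put $T_{s+1} = V^{I_1}$. This space is nonzero, since it contains the cone over $\phi^j(D_1)$ for large $j$.

For $j > i$, the group $I_{r_i}$ acts on $T_j$ either trivially or by $\chi_{r_i}^{d^j}$. Both characters have smaller order than $\chi_{r_i}^{d^i}$. Thus $T_i \cap \sum_{j > i} T_j = 0$ for each $i$, and $r_0 + \cdots + r_s + 1 \leq n$. Now apply \eqref{Eq: Sum}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $\VV(r,j)$ be the set of nonzero $x \in \VV$ whose weight for $\nu_r$ lies in the cyclic group $\langle d^j \omega_r \rangle$. It contains $F^j(z)$, and it can only shrink when $j$ increases or $r$ decreases. We measure it in two ways.

First, call nonzero vectors $x_1, \ldots, x_a$ \textbf{orthogonal} for $\nu_r$ if $\nu_r(\sum c_b x_b) = \min_b \nu_r(c_b x_b)$ for all $c_b \in K_0$. Such vectors are independent over $K_0$, and they remain orthogonal for any coarser valuation. Vectors with independent reductions are orthogonal. Let $m(r,j)$ be the largest size of a family in $\VV(r,j)$ that is orthogonal for $\nu_r$.

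Second, let $W(r,j)$ be the span of the $\nu_r$-reductions of the elements of $\VV(r,j)$, and let $w(r,j)$ be its dimension. Applying $(*)$ to the coefficients of $F(\sum t_b x_b)$, with $x_b \in \VV(r,j)$, shows that $W(r,j)$ is $F$-stable. By Lemma~\ref{Lem: Rigid} we may regard it as a subspace of $V$. A linear form $\lambda$ on $V$ vanishes on it exactly when $\nu_r(\lambda(x)) > \nu_r(x)$ for all $x \in \VV(r,j)$, and this strict inequality persists for finer valuations.

Consequently $m(r,j)$ and $w(r,j)$ both lie between $1$ and $n$, and neither grows when $j$ increases or $r$ decreases. We claim that for $1 \leq i \leq s$,
\begin{equation}\label{Eq: Step}
r_i \leq \bigl[ m(r_i, i) - m(r_i, i+1) \bigr] + \bigl[ w(r_i, i-1) - w(r_i, i+1) \bigr].
\end{equation}

Write $r = r_i$ and $\omega = \omega_r$, and let $c$ be the second bracket. The vector $x = F^{i-1}(z)$ has weight $d^{i-1}\omega$. Its reduction lies over the generic point of $D = \phi^{i-1}(D_r)$, so $D \subset \PP(W(r,i-1))$. Choose $x_1, \ldots, x_a \in \VV(r,i+1)$ whose reductions span $W(r,i+1)$. By Lemma~\ref{Lem: Span}, at least $r - c$ of the coefficients of $B(\bar x, \sum t_b \bar x_b)$ are independent. By $(*)$, they are the reductions of an orthogonal family in $\VV$ whose weights lie in the coset
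\[
q d^{i-1}\omega + \langle d^{i+1}\omega \rangle.
\]
As $d/q$ is prime to $p$, the element $qd^{i-1}\omega$ generates the nontrivial $p$-group $\langle d^i\omega \rangle$. The coset is therefore contained in $\langle d^i\omega \rangle$ and disjoint from $\langle d^{i+1}\omega \rangle$. So the union of our family with any orthogonal family in $\VV(r,i+1)$ is again orthogonal: nonzero combinations of the two families never have the same value. Thus $m(r,i) \geq m(r,i+1) + r - c$, which is \eqref{Eq: Step}.

Now sum \eqref{Eq: Step} over $i$. Since $m(r_i, i+1) \geq m(r_{i+1}, i+1)$, the first brackets contribute at most $n - 1 = N$. Since $w(r_i, i+1) \geq w(r_{i+2}, i+1)$, the second brackets contribute at most $N$ for odd $i$ and at most $N$ for even $i$. Together with $r_0 \leq N$, this gives $\sum r_i \leq 4N$. We conclude by \eqref{Eq: Sum}.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
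We show that the second bracket in \eqref{Eq: Step} can be omitted. Let $r = r_i$, and take $v$ and $u$ as in \eqref{Eq: Interpolate}. The $p$-group $I_r$ has no nontrivial character, so it fixes $v$. Replacing $u$ by $\prod_{h \in I_r} (u \circ h)^M$, we may assume that $u$ is $I_r$-invariant, of degree divisible by $M$. The polynomial map
\[
\Psi(x) = \sum_{h \in H/I_r} u(h^{-1}x)\, hv
\]
is $H$-equivariant, and $\Psi(v) = v$. In particular $\Psi(\bar z) \neq 0$. By $(*)$, the vector $\Psi(z)$ has weight zero, so $\Psi(\bar z)$ lies in $W(r,i+1)$. Since this space is defined over $k$, we may specialize and get $v = \Psi(v) \in W(r,i+1)$.

Hence $\PP(W(r,i+1))$ contains $D_r$, and so also $D = \phi^{i-1}(D_r)$. Lemma~\ref{Lem: Span} now applies with $W' = W$, and the argument above gives $r_i \leq m(r_i,i) - m(r_i,i+1)$. If $s \geq 1$, it follows that $r_1 + \cdots + r_s \leq m(r_1,1) - 1$. Finally $m(r_1,1) \leq n - 1$, because $z \notin \VV(r_1,1)$ can be added to any orthogonal family in $\VV(r_1,1)$. In all cases $\sum r_i \leq N + (N-1)$.
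\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Divisibility}]
The first assertion of (1) is \eqref{Eq: General}. It implies the rest of (1) and (2) when $d = q$, and it gives their $\ell$-parts for every prime $\ell \nmid d$.

Let $d \neq q$ and $\ell \mid d$. The order of $G^0$ is $1$ or a power of $p$. For $\ell \neq p$, apply Proposition~\ref{Prop: Sylow}(1) to a Sylow $\ell$-subgroup of $G(k)$. For $\ell = p$, the $p$-part of $\Lambda$ is $q^{2N-1}$. Let $P$ be a Sylow $p$-subgroup of $G(k)$, and apply parts (2) and (3) of the proposition to $G^0 \rtimes P$ and to $P$. This proves (1) and (2).

The least common multiple is divisible by $\Lambda$ by Examples~\ref{Ex: Frobenius}--\ref{Ex: Chain}. If $q = 1$ or $q = d$, it divides $\Lambda$ by (1). If $N \leq 2$, then $N(N+1)/2 = 2N - 1$, so the greatest common divisor of the two integers in (1) is $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{Thm: Size}}\label{Sec: Size}

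\subsection{Powers of the Characteristic}

Let $d = q$, and write $\Phi: V \to V$ for the map that raises each coordinate to the power $q$. The two orders in Theorem~\ref{Thm: Size}(1) are realized in Examples~\ref{Ex: Frobenius} and~\ref{Ex: Polynomial}. Suppose that $|\Aut_\phi| > q^N \cdot \#\GL_N(\FF_q)$, or equivalently that
\begin{equation}\label{Eq: Large}
|G| > \frac{\#\GL_n(\FF_q)}{\#\PP^N(\FF_q)}.
\end{equation}
By Lang's theorem, any bijective $q$-semilinear map becomes $\Phi$ in a suitable basis. So it suffices to prove that $F$ is additive.

We first show that $G$ has no normal subgroup scheme $H \neq 1$ of $p$-power order. The nonzero solutions of $F(v) = v$ form a scheme of length $q^n - 1$, so such an $H$ would fix one of them, by Lemma~\ref{Lem: Orbits}. Then $W = V^H$ is stable under $F$ and $G$, and its dimension $i$ satisfies $0 < i < n$. The Subspace Lemma, applied to $F|_W$ and to $F$, gives
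\[
|G| = |G/G_W| \cdot |G_W| \leq \#\GL_i(\FF_q) \prod_{j=i}^{n-1} (q^n - q^j).
\]
The right side is $\#\GL_n(\FF_q)$ divided by the number of $i$-dimensional subspaces of $\FF_q^n$. This contradicts \eqref{Eq: Large}.

Thus $G$ is reduced, and it acts faithfully on the semisimplification $V^{\mathrm{ss}}$. If $g \in G$ has order prime to $p$, then $F$ is a finite map from the $\zeta$-eigenspace of $g$ into the $\zeta^q$-eigenspace. Since $\zeta \mapsto \zeta^q$ permutes the roots of unity of each order, these eigenspaces have the same dimension. So every element of $G$ has characteristic polynomial in $\FF_q[t]$. By the Brauer--Nesbitt theorem, $V^{\mathrm{ss}}$ is isomorphic to its $q$-power Frobenius twist. That is, it has a bijective $q$-semilinear map commuting with $G$. In a suitable basis of $V^{\mathrm{ss}}$ we therefore have $G \subset \GL_n(\FF_q)$. This subgroup contains the scalars $\FF_q^\times$, and its index is less than $\#\PP^N(\FF_q)$.

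Suppose that $n \geq 3$. A proper subgroup of $\SL_n(\FF_q)$ has index at least $\#\PP^N(\FF_q)$, with the sole exception of $A_7 \subset A_8 \cong \SL_4(\FF_2)$; see \cite[Table~5.2.A]{KL}. Hence either $G \supset \SL_n(\FF_q)$ or $G$ is this $A_7$. In both cases $V^{\mathrm{ss}}$ is irreducible, so $V = V^{\mathrm{ss}}$.

In the first case, let $j \neq i$. The $i$-th coordinate of $F$ is unchanged when any of the $q^{n-1}$ combinations over $\FF_q$ of the other variables is added to $x_j$. Its degree is $q < q^{n-1}$, so it does not involve $x_j$. It is thus a multiple of $x_i^q$, and $F$ is additive.

In the second case, $F(v+w) - F(v) - F(w)$ defines an equivariant linear map $\bigwedge^2 V \to V$. An element of order $7$ has eigenvalues $1, \zeta, \zeta^2, \zeta^4$ on $V$, so it does not have the eigenvalue $1$ on $\bigwedge^2 V$. The map is not surjective, hence it is zero, and again $F$ is additive.

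Now suppose that $n = 2$. If $V$ is reducible, then $\#G$ is prime to $p$; so $V = V^{\mathrm{ss}}$ in any case. The group $\Aut_\phi$ has index at most $q$ in $\PGL_2(\FF_q)$, so its order is at least $q^2 - 1$. Every nonconstant invariant rational function thus has degree at least $q^2 - 1$.

Assume first that $G$ contains a nonsplit Cartan subgroup $\FF_{q^2}^\times$, as it must when $q = 2$. Diagonalize a generator, with eigenvalues $\zeta$ and $\zeta^q$. It multiplies the monomial $x^{q-j}y^j$ by $\zeta^{q + j(q-1)}$, which equals $\zeta^q$ or $\zeta$ only for $j = 0$ or $j = q$. So $F$ is additive.

Otherwise $q > 2$. Put $\Delta(v) = \det(v, \Phi(v))$, a form whose roots are the $q+1$ points of $\PP^1(\FF_q)$. The invariant function $\det(v, F(v))/\Delta(v)$ has degree at most $q + 1 < q^2 - 1$, so it is a constant $a$. Hence $F(v) = a\Phi(v) + c(v)v$ for a $G$-invariant form $c$ of degree $q - 1$.

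Suppose that $c \neq 0$. Then $c^{q+1}/\Delta^{q-1}$ is a nonconstant invariant function. Its degree is at least $q^2 - 1$, so $c$ has no root in $\PP^1(\FF_q)$. A root of $c$ has an orbit of size at most $q - 1$, and so a stabilizer of order at least $q + 1$ in $\Aut_\phi$. But the stabilizer in $\PGL_2(\FF_q)$ of an irrational point is either trivial or $\FF_{q^2}^\times/\FF_q^\times$. So $G$ contains a nonsplit Cartan subgroup, contrary to assumption. Therefore $F = a\Phi$, and part (1) is proved.

\subsection{Other Degrees}

Let $d \neq q$, and let $P$ be a Sylow $p$-subgroup of $G(k)$, with $P = 1$ if $p = 0$. By the theorems of Jordan and of Larsen and Pink \cite[Thms.~0.1 and~0.4]{LP}, $G(k)$ has an abelian subgroup $A$ of order not divisible by $p$ and of index at most $J(n)(\#P)^3$, where $J(n)$ depends only on $n$.

Let $\chi_1, \ldots, \chi_n$ be the characters of $A$ on an eigenbasis of $V$. Since $F$ carries eigenvectors to eigenvectors, each $\chi_i^d$ is one of the $\chi_j$. Every character of $A$ has the form $\prod \chi_i^{a_i}$ with $a_i \geq 0$, and if $\sum a_i$ is minimal then all $a_i < d$. Hence $\#A \leq d^n$. Writing $|G|_p = |G^0| \cdot \#P$, we obtain
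\[
|\Aut_\phi| = \frac{|G|}{d-1} \leq 2J(n)\, d^N \, |G|_p \, (\#P)^2.
\]

This suffices if $p = 0$. If $p \mid d$, then $|G|_p (\#P)^2 \leq q^{8N}$ by Proposition~\ref{Prop: Sylow}. In the remaining case, the Subspace Lemma shows that $|G|_p$ divides $\prod_{i=1}^n (d^i - 1)$. The $p$-part of this product is at most $2^n n!\, d^n$, by Example~\ref{Ex: Monomial}. Since $\#P \leq |G|_p$ and $N + 3n \leq 7N$, the proof of Theorem~\ref{Thm: Size} is complete.

\section{Examples}\label{Sec: Examples}

\begin{example}\label{Ex: Frobenius}
Let $d = q$ and $F = \Phi$. A matrix commutes with $F$ exactly when its entries satisfy $t^q = t$. So $\Aut_\phi$ is the constant group $\PGL_{N+1}(\FF_q)$, of order $\Lambda$.
\end{example}

\begin{example}\label{Ex: Monomial}
The map $(x_1, \ldots, x_e) \mapsto (x_2^d, \ldots, x_e^d, x_1^d)$ commutes with the cyclic shift of coordinates. It also commutes with $x_i \mapsto t^{d^{e-i}}x_i$ for $t \in \mu_{d^e - 1}$. Write $n = ae + b$ with $0 \leq b < e$, and let $F$ be the product of $a$ copies of this map and $b$ copies of $x \mapsto x^d$. Then $|G|$ is divisible by
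\begin{equation}\label{Eq: Monomial}
\bigl( e(d^e - 1) \bigr)^a \, a! \, (d-1)^b,
\end{equation}
a number that is at most $2^n n!\, d^n$.

Given a prime $\ell \nmid d$, let $e$ be the order of $d$ modulo $\ell$, or modulo $4$ if $\ell = 2$. Then $\ord_\ell(d^{ej} - 1) = \ord_\ell(d^e - 1) + \ord_\ell(j)$. If $e \nmid i$, then $\ord_\ell(d^i - 1) = 0$, except when $\ell = e = 2$. In that case each of the $a + b$ odd indices $i \leq n$ contributes $1$. So the $\ell$-part of $\prod_{i=1}^n (d^i - 1)$ divides \eqref{Eq: Monomial}, and the $\ell$-part of $\Pi$ divides $|\Aut_\phi|$.
\end{example}

\begin{example}\label{Ex: Chain}
Let $F$ have coordinates
\[
F_i = x_0^{d-1}x_i + x_{i+1}^d \quad (0 \leq i < N), \qquad F_N = x_0^{d-1}x_N.
\]
At a common zero with $x_0 \neq 0$ we would find successively that $x_N, x_{N-1}, \ldots, x_0$ vanish. So $x_0 = 0$, and then every $x_i = 0$. Thus $F$ defines a morphism.

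It commutes with $x_i \mapsto t^{d^{N-i}}x_i$ for $t \in \mu_{d^N}$. If $q > 1$, it also commutes with the substitutions $x_i \mapsto x_i + a_i x_N$ for $0 < i < N$, where $a_i^q = 0$, because $(x_i + a_i x_N)^d = x_i^d$. All of these fix $x_0$. Hence $\Aut_\phi$ contains $\alpha_q^{N-1} \rtimes \mu_{d^N}$, of order $q^{N-1}d^N$. (The first factor is trivial when $q = 1$.)
\end{example}

\begin{example}\label{Ex: Polynomial}
Let $p \mid d$, and let $\phi$ be given in affine coordinates by $x_i \mapsto x_i + x_i^d$ for $1 \leq i \leq N$. This separable morphism generalizes the example of \cite{CHMW}. It commutes with the translations by $\alpha_q^N$ and with the diagonal group $\mu_{d-1}^N$. So $|\Aut_\phi| \geq q^N(d-1)^N$, which grows like $d^{2N}$ along the degrees $d = (p+1)p^j$. If $d = q$, then $\phi$ commutes with $\alpha_q^N \rtimes \GL_N(\FF_q)$, and it attains the bound in Theorem~\ref{Thm: Size}(1).
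\end{example}

\begin{proof}[Proof of Corollary~\ref{Cor: Rings}]
The statement on fibers is \eqref{Eq: General}. A finite group scheme over a field is \'etale if its order is invertible in the field, and this gives the statement on ramification.

For the converse, use Example~\ref{Ex: Chain} if $p \mid d$. Otherwise the order $e$ of $d$ modulo $p$ is at most $n$. For this $e$, the scheme $\Aut_\phi$ of Example~\ref{Ex: Monomial} contains the diagonalizable group $(\mu_{d^e-1}^a \times \mu_{d-1}^b)/\mu_{d-1}$. Its order is divisible by $p$, since either $p \nmid d - 1$ or $a = n \geq 2$. Hence $\Aut_\phi$ contains $\mu_p$.
\end{proof}

\begin{thebibliography}{CHMW}

\bibitem[CHMW]{CHMW}
J.~Cai, B.~Hutz, L.~Mayer, and M.~Weinreich, \emph{Automorphism groups of endomorphisms of $\PP^1(\bar\FF_p)$}, arXiv:2003.12113.

\bibitem[dFH]{dFH}
J.~A. de~Faria and B.~Hutz, \emph{Automorphism groups and invariant theory on $\PP^N$}, arXiv:1509.06670.

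\bibitem[FMV]{FMV}
X.~Faber, M.~Manes, and B.~Viray, \emph{Computing conjugating sets and automorphism groups of rational functions}, arXiv:1202.5557.

\bibitem[Gor]{Gorinov}
A.~G. Gorinov, \emph{Division theorems for the rational cohomology of discriminant complements and applications to automorphism groups in finite characteristic}, arXiv:1303.5150.

\bibitem[GK]{GK}
A.~Gorinov and N.~Konovalov, \emph{Topology of spaces of regular sections and applications to automorphism groups}, arXiv:1712.02578.

\bibitem[KL]{KL}
P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series, vol.~129, Cambridge University Press, 1990.

\bibitem[LP]{LP}
M.~J. Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[Lev]{Levy}
A.~Levy, \emph{The space of morphisms on projective space}, Acta Arith. \textbf{146} (2011), 13--31.

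\bibitem[Par]{Parshin}
A.~N. Parshin, \emph{Chern classes, adeles and $L$-functions}, J. Reine Angew. Math. \textbf{341} (1983), 174--192.

\bibitem[PST]{PST}
C.~Petsche, L.~Szpiro, and M.~Tepper, \emph{Isotriviality is equivalent to potential good reduction for endomorphisms of $\PP^N$ over function fields}, J. Algebra \textbf{322} (2009), 3345--3365.

\bibitem[Ser]{Serre}
J.-P. Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, in Group Representation Theory (M.~Geck, D.~Testerman, and J.~Th\'evenaz, eds.), EPFL Press, Lausanne.

\end{thebibliography}

\end{document}
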